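# Norms of logarithmic primaries for all principal W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al. Zamolodchikov conjectured, and Yanagida proved, a product formula for the norm of a logarithmic primary of the Virasoro algebra. We extend it to the principal W-algebra of every simple Lie algebra, at every non-critical level. The formula has one rectangle of linear factors for each root making an acute angle with the degenerate root. We deduce a Zamolodchikov recursion for the norm of the Gaiotto vector in every Dynkin type.

## 1. Introduction

Let $V(\theta)$ be the Virasoro Verma module with highest weight $\theta$, highest weight vector $v$ and central charge $13-6(t+t^{-1})$. At $\theta=\theta_{r,s}:=((r-st)^2-(t-1)^2)/4t$ it has a singular vector
$$\chi_{r,s}=P^{\rm Vir}_{r,s}v,\qquad P^{\rm Vir}_{r,s}=L_{-1}^{rs}+\cdots .$$
Yanagida [Y1] proved Zamolodchikov's formula [Z]:
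$$\langle P^{\rm Vir}_{r,s}v,P^{\rm Vir}_{r,s}v\rangle=R_{r,s}(t)(\theta-\theta_{r,s})+O\big((\theta-\theta_{r,s})^2\big),\tag{1}$$
$$R_{r,s}(t)=2\prod_{\substack{1-r\le j\le r,\ 1-s\le k\le s\\ (j,k)\ne(0,0),(r,s)}}(jt^{-1/2}+kt^{1/2}).$$
In [Y1, §4] he raises the extension to $\mathcal W(\mathfrak{sl}_n)$. The obstruction he identifies is the unknown scalar relating a singular vector to its free field form.

**Previous results.**

- Yanagida [Y2] proved the corresponding recursion for the deformed Virasoro algebra, which is again of rank one.
- Poghossian [P] proposed recursions for $\mathcal W_3$.
- Sysoeva and Bykov [SB] proved a product formula for the residues of the $SU(N)$ Nekrasov function, and a recursion, using Young diagrams. Through the AGT theorem [SV, MO], this gives the residues of the Gaiotto norm in type $A$. It is the strongest higher-rank result I know.
- For other gauge groups there are recursions of a different kind, coming from blow-up equations [KS].

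**What is new.** Theorem 1 extends (1) to every simple Lie algebra, including the non-simply-laced ones, at every non-critical level, including rational levels. It shows that the monic singular vector depends polynomially on the highest weight, and it determines the free field scalar for this vector. Theorem 2 gives the residue formula and recursion in every type. In type $A$ it recovers the pure gauge residue formula of [SB]. To my knowledge, both theorems are new in the remaining types.

The proof uses (1) as its rank-one input. The main step compares free field determinants at arbitrarily high levels in order to bound the unknown scalar.

## 2. Setting and results

### 2.1 Notation

Let $\mathfrak g$ be a simple Lie algebra of rank $\ell$, with Cartan subalgebra $\mathfrak h\cong\mathfrak h^*$, roots $\Delta$ and Coxeter number $h$. Long roots have squared length 2, and $\beta^\vee=2\beta/(\beta,\beta)$. The basic Weyl invariants have degrees $d_1\le\dots\le d_{\ell-1}<d_\ell=h$.

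Fix any $b\in\mathbb C^\times$. Let $\mathcal W$ be the universal principal W-algebra of $\mathfrak g$ at level $-h^\vee+b^{-2}$. For $\beta\in\Delta$, $\lambda\in\mathfrak h$ and $j,k\in\mathbb Z$, put
$$e_\beta=\frac{\sqrt2\,\beta}{|\beta|},\qquad b_\beta=\frac{b|\beta|}{\sqrt2},\qquad x_\beta(\lambda)=(e_\beta,\lambda),\qquad f^\beta_{j,k}(\lambda)=x_\beta(\lambda)-\frac j{b_\beta}+kb_\beta .$$
Define $p_m(n)$ by $\sum_n p_m(n)q^n=\prod_{i\ge1}(1-q^i)^{-m}$, with $p_m(n)=0$ for $n<0$. Write $p=p_\ell$.

Let $\pi$ be the Heisenberg vertex algebra with $[a_m,a'_n]=m(a,a')\delta_{m+n,0}$ for $a,a'\in\mathfrak h$. Its conformal field is
$$\tfrac12\sum_i :\!u_i(z)^2\!:-\,\partial Q(z),\qquad Q=\rho^\vee/b-b\rho,$$
where $(u_i)$ is an orthonormal basis. Let $F_\lambda$ be the Fock module on which $a_0=(a,\lambda-Q)$.

### 2.2 Standard facts used

**(F1)** [FB, Ch. 15], [A2]. The Miura map embeds $\mathcal W$ conformally in $\pi$. The algebra $\mathcal W$ is freely generated by fields $W^i(z)=\sum_n W^i_nz^{-n-d_i}$, $1\le i\le\ell$. Modulo monomials containing derivatives, $W^i$ is a polynomial $I_i$ in the Heisenberg fields, and $I_1,\dots,I_\ell$ are basic Weyl invariants.

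**(F2)** [G, Theorem A]. For each simple root $\alpha$,
$$\mathcal W\subset \mathrm{Vir}_\alpha\otimes\pi^\perp\subset\pi .$$
Here $\pi^\perp$ is generated by $\alpha^\perp$. The algebra $\mathrm{Vir}_\alpha$ is generated by $L=\frac14:\!e_\alpha^2\!:-\frac12(b_\alpha^{-1}-b_\alpha)\partial e_\alpha$ and has parameter $t=b_\alpha^2$.

**(F3)** [A1, §5]. Let $w_i(\lambda)$ be the eigenvalue of $W^i_0$ on the highest weight vector of $F_\lambda$. It is a Weyl-invariant polynomial. The Verma module $M(\lambda)$ is the universal module generated by a vector $v_\lambda$ with $W^i_0v_\lambda=w_i(\lambda)v_\lambda$ and $W^i_nv_\lambda=0$ for $n>0$. The ordered monomials $W_{-I}$ in the negative modes give a PBW basis $W_{-I}v_\lambda$. Thus $M(\lambda)$ depends only on the Weyl orbit of $\lambda$, and $\dim M(\lambda)_n=p(n)$.

Let $\alpha$ be simple and let $\mu$ be the orthogonal projection of $\lambda$ to $\alpha^\perp$. The natural map $\Phi_\lambda:M(\lambda)\to F_\lambda$ factors as
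$$M(\lambda)\xrightarrow{\ \Psi_\lambda\ }V(\theta)\otimes F^\perp_\mu\xrightarrow{\ \varphi\otimes1\ }F_\lambda,\qquad \theta=\frac{x_\alpha(\lambda)^2-(b_\alpha^{-1}-b_\alpha)^2}{4}.\tag{2}$$
All matrices below are taken in PBW or monomial bases. The matrix of $\Psi_\lambda$ is polynomial in $(\theta,\mu)$.

**(F4)** The following Virasoro results hold for every $t\neq0$.

- Singular vectors of a given level in $V(\theta)$ are unique up to a scalar [IK].
- The monic element $P^{\rm Vir}_{r,s}$ exists (Fuchs; see [Y1, Fact 1.1]) and satisfies (1).
- The determinant of $\varphi$ at level $n$ is a nonzero constant times $\prod_{j,k\ge1}(f^\alpha_{j,k})^{p_1(n-jk)}$ [TK], [IK, Ch. 8].

**The pairing.** The contragredient of $F_\lambda$ is $F_{-\lambda}$. The pairing between them satisfies $\langle a_{-n}u,u'\rangle=-\langle u,a_nu'\rangle$ for $n\ne0$, so its matrix is independent of $\lambda$. Its pullback under $\Phi_{\mp\lambda}$ is the Kac–Shapovalov pairing
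$$M(-\lambda)\times M(\lambda)\to\mathbb C .$$
By universality, this is the unique invariant pairing with $\langle v_{-\lambda},v_\lambda\rangle=1$. It is also the pullback under $\Psi_{\mp\lambda}$ of the Virasoro Shapovalov form tensored with the Fock pairing. For $\mathfrak{sl}_2$ it is the form in (1).

### 2.3 Normalization of the top generator

The role of $L_{-1}^{rs}$ is played by $(W^\ell_{-1})^{rs}$, so we must fix the scale of $W^\ell$. For a root $\alpha$, put
$$\Delta_\alpha=\{\beta\in\Delta:\ (\beta,\alpha)>0,\ \beta\ne\alpha\},\qquad \nu_\beta=(\beta,\alpha^\vee)(\alpha,\beta^\vee)=(e_\alpha,e_\beta)^2 .$$
Let $\partial/\partial I_\ell$ be the rational vector field on $\mathfrak h$ defined by the coordinates $I_1,\dots,I_\ell$. This is K. Saito's primitive vector field. Let $\xi_\alpha$ be the restriction of $\partial(x_\alpha^2/4)/\partial I_\ell$ to $\alpha^\perp$. We prove in §4.4 that
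$$\gamma=(-1)^h\,\xi_\alpha(\mu)^2\prod_{\beta\in\Delta_\alpha}x_\beta(\mu)^{\nu_\beta}\tag{3}$$
is a nonzero constant, independent of $\alpha$ and of $\mu\in\alpha^\perp$.

Multiplying $W^\ell$ by $a$ divides $\gamma$ by $a^2$. **We normalize $W^\ell$ so that $\gamma=1$.** In the usual orthonormal coordinates, one may take $I_\ell=z_1\cdots z_{\ell+1}$ in type $A_\ell$, and $I_\ell=\frac12z_1^2\cdots z_\ell^2$ in types $B_\ell$ and $C_\ell$. For $\mathfrak{sl}_2$ one may take $W^1=L$.

### 2.4 Main theorems

Fix $\alpha\in\Delta$ and $r,s\ge1$. Let $H$ be the hyperplane $f^\alpha_{r,s}=0$. For $\mu\in\alpha^\perp$, let $\lambda_\mu$ be the point of $H$ projecting to $\mu$, and put $\lambda'_\mu=\lambda_\mu-r\alpha^\vee/b$. For a root $\beta$ with $(\beta,\alpha)>0$, define
$$\Pi_\beta(\lambda)=\prod_{j=1}^{r(\beta,\alpha^\vee)}\ \prod_{k=1}^{s(\alpha,\beta^\vee)}f^\beta_{j,k}(\lambda).$$

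**Theorem 1.** *Let $\mathfrak g$ be simple and $b\in\mathbb C^\times$.*

**(a)** *There is a unique combination $P(\mu)=(W^\ell_{-1})^{rs}+\cdots$ of PBW monomials of level $rs$, with coefficients polynomial in $\mu\in\alpha^\perp$, such that all positive modes kill $P(\mu)v_{\lambda_\mu}$ for every $\mu$. This vector generates a submodule isomorphic to $M(\lambda'_\mu)$.*

**(b)** *For $\lambda\in\mathfrak h$ with projection $\mu$, put $N(\lambda)=\langle P(-\mu)v_{-\lambda},P(\mu)v_\lambda\rangle$. Define $\theta$ as in (2) and take $t=b_\alpha^2$. Then $N$ is a polynomial in $(\theta,\mu)$, and*
$$N=R_{r,s}(b_\alpha^2)\prod_{\beta\in\Delta_\alpha}\Pi_\beta(\lambda_\mu)\cdot(\theta-\theta_{r,s})+O\big((\theta-\theta_{r,s})^2\big).\tag{4}$$
*In particular,*
$$\boxed{\ N(\lambda)\equiv\prod_{\beta\in\Delta:\,(\beta,\alpha)>0}\ \prod_{j=1}^{r(\beta,\alpha^\vee)}\ \prod_{k=1}^{s(\alpha,\beta^\vee)}f^\beta_{j,k}(\lambda)\pmod{(f^\alpha_{r,s})^2}.\ }\tag{5}$$

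**(c)** *If $\alpha$ is simple and $\Delta^+_\alpha$ is the set of positive roots in $\Delta_\alpha$, then*
$$\Psi_{\lambda_\mu}\big(P(\mu)v_{\lambda_\mu}\big)=c_\alpha^{-rs}\prod_{\beta\in\Delta_\alpha^+}\Pi_\beta(\lambda_\mu)\cdot\chi_{r,s}\otimes1,\qquad c_\alpha:=\xi_\alpha\prod_{\beta\in\Delta_\alpha^+}x_\beta^{\nu_\beta}=\pm1 .$$

For $\mathfrak{sl}_2$ the set $\Delta_\alpha$ is empty, and (4) is (1).

Let $\mathrm{Wh}:M(\lambda)\to\mathbb C$ be the functional equal to 1 on each $(W^\ell_{-1})^nv_\lambda$ and to 0 on all other PBW vectors. Let $K_n(\lambda)$ be the Gram matrix at level $n$. Let $Z_n(\lambda)$ be the diagonal entry of $K_n(\lambda)^{-1}$ indexed by $(W^\ell_{-1})^n$. This is the level-$n$ norm of the Gaiotto vector, which is the vector representing $\mathrm{Wh}$ under the pairing.

Let $\mathcal R_{\alpha,r,s}$ be the product in (5) with the single factor $f^\alpha_{r,s}$ omitted.

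**Theorem 2.** *Let $b^2\notin\mathbb Q$. The poles of $Z_n$ are simple and lie on the hyperplanes $f^\alpha_{r,s}=0$ with $\alpha\in\Delta$ and $rs\le n$. On such a hyperplane,*
$$\big(f^\alpha_{r,s}Z_n\big)(\lambda)=\frac{Z_{n-rs}(\lambda-r\alpha^\vee/b)}{\mathcal R_{\alpha,r,s}(\lambda)}.\tag{6}$$
*Fix a regular $\eta\in\mathfrak h$ and put $\lambda^{\alpha,r,s}=\lambda-\dfrac{f^\alpha_{r,s}(\lambda)}{x_\alpha(\eta)}\,\eta$. Then $Z_0=1$, and for $n\ge1$,*
$$Z_n(\lambda)=\sum_{\alpha\in\Delta}\ \sum_{\substack{r,s\ge1\\ rs\le n}}\frac{Z_{n-rs}(\lambda^{\alpha,r,s}-r\alpha^\vee/b)}{f^\alpha_{r,s}(\lambda)\ \mathcal R_{\alpha,r,s}(\lambda^{\alpha,r,s})}.\tag{7}$$

For simply-laced $\mathfrak g$, the main theorem of [BFN, §1.4] identifies $\sum_n Z_nq^n$ with the pure instanton partition function, up to a rescaling of $q$. The parameters are $b^{-2}=-\varepsilon_2/\varepsilon_1$ and $\lambda=a/\sqrt{-\varepsilon_1\varepsilon_2}$. So (7) gives a Zamolodchikov recursion for the gauge groups of types $D_\ell$, $E_6$, $E_7$ and $E_8$.

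**Example.** In type $B_2$, take $\alpha$ short with $e_\alpha=\sqrt2u_2$. Let $r=s=1$, $\mu=zu_1$ and $c=b_\alpha$. The coefficient in (4) is
$$2\Big(z^2-\frac{c^2}2\Big)\Big(z^2-\frac{(c-c^{-1})^2}2\Big).$$

## 3. Three lemmas

**Lemma 3.**

1. *The matrix entries of $W^i_n$ on $M(\lambda)$ are polynomials in the $w_j(\lambda)$.*
2. *For $m\ge1$ we have $\mathrm{Wh}(W^i_{-m}u)=\delta_{i\ell}\delta_{m1}\mathrm{Wh}(u)$.*
3. *If $0\ne u\in M(\lambda)$, the vectors $W_{-I}u$ are linearly independent.*

*Proof.* Give a word $W^{i_1}_{n_1}\cdots W^{i_k}_{n_k}$, with $n_j\in\mathbb Z$, the weight $\sum_j d_{i_j}$. Let $\Gamma_e$ be the span of the words of weight at most $e$ applied to $v_\lambda$.

The commutator $[W^i_m,W^j_n]$ is a combination of modes of fields of conformal weight less than $d_i+d_j$. By (F1), on each level it acts as a finite combination, independent of $\lambda$, of words of weight less than $d_i+d_j$. Hence the letters of a word may be permuted modulo words of smaller weight. A nonnegative mode moved to the right end acts by $0$ or by $w_i(\lambda)$.

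Induction on the weight proves part 1. It also shows that $\Gamma_e$ is spanned by the PBW vectors of weight at most $e$. So $\operatorname{gr}_\Gamma M(\lambda)$ is a polynomial ring, on which the negative modes act as multiplication by the variables. This ring is a domain, which gives part 3.

Since $d_i<h$ for $i<\ell$, we have $M(\lambda)_n\subset\Gamma_{hn}$, and the kernel of $\mathrm{Wh}$ on $M(\lambda)_n$ is $M(\lambda)_n\cap\Gamma_{hn-1}$. Part 2 follows, because $d_i<hm$ unless $(i,m)=(\ell,1)$. ∎

The next lemma is the free field form of the Kac determinant formula. We include a proof valid for every $b$. Put
$$D^\beta_n=\prod_{j,k\ge1}(f^\beta_{j,k})^{p(n-jk)},$$
and write $\doteq$ for equality up to a nonzero factor independent of $\lambda$.

**Lemma 4.** *For simple $\alpha$, the determinants at level $n$ are*
$$\det\Phi_{\lambda,n}\doteq\prod_{\beta>0}D_n^\beta,\qquad \det\Psi_{\lambda,n}\doteq\prod_{\beta>0,\ \beta\ne\alpha}D_n^\beta,\qquad \det K_n\doteq\prod_{\beta\in\Delta}D_n^\beta .$$

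*Proof.* For $m\ge1$, the operator $W^i_{-m}$ on $F_\lambda$ has degree $d_i-1$ in $\lambda$. Its top part is the Heisenberg mode $(dI_i(\lambda))_{-m}$. The gradients $dI_i(\lambda)$ form a basis of $\mathfrak h$ when $\lambda$ is regular.

Let $e(I)$ be the sum of $d_i-1$ over the letters of $W_{-I}$. For regular $\eta$ and $z\to\infty$, we obtain
$$\Phi_{\lambda+z\eta,n}=\big(C_\eta+O(z^{-1})\big)\operatorname{diag}(z^{e(I)}),\qquad C_\eta\text{ invertible}.\tag{8}$$
Exactly $p(n-jk)$ monomials of level $n$ contain the letter $W^i_{-j}$ at least $k$ times. So $\det\Phi_{\lambda,n}$ is nonzero, of degree
$$\sum_Ie(I)=\sum_i(d_i-1)\sum_{j,k\ge1}p(n-jk)=\deg\prod_{\beta>0}D_n^\beta .$$

Let $E=\det\Phi_{\lambda,n}/\prod_{\beta>0}D^\beta_n$. By (F4), $\det(\varphi\otimes1)_n\doteq D_n^\alpha$. Hence, for each simple $\alpha$,
$$E\doteq\det\Psi_{\lambda,n}\Big/\prod_{\beta>0,\ \beta\ne\alpha}D_n^\beta .$$
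The right side is $s_\alpha$-invariant and has no pole along a hyperplane $x_\alpha=\text{const}$. Thus $E$ is Weyl-invariant. Every possible polar hyperplane $x_\beta=\text{const}$ is conjugate to one with $\beta$ simple, so $E$ has no poles. It has degree zero, so it is a nonzero constant.

This proves the first two formulas. For the third, use $K_n=\Phi_{-\lambda,n}^{\mathsf T}S_n\Phi_{\lambda,n}$, where $S_n$ is the constant invertible Gram matrix of the Fock pairing. ∎

Let $\alpha$ be simple. Put $y_0=x_\alpha^2/4$, and let $y_1,\dots,y_{\ell-1}$ be orthonormal coordinates on $\alpha^\perp$. Each $I_i$ is a polynomial in the $y_a$. For $\mu\in\alpha^\perp$, put $J_{ia}(\mu)=(\partial I_i/\partial y_a)(\mu)$.

**Lemma 5.** *For generic $\mu\in\alpha^\perp$, the matrix $J(\mu)$ is invertible and $\xi_\alpha(\mu)=(J^{-1})_{0\ell}$ is nonzero. Moreover $\sum_{\beta\in\Delta_\alpha^+}\nu_\beta=h-2$.*

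*Proof.* We use standard facts from [H, Ch. 3]. The Jacobian of the $I_i$ in linear coordinates is proportional to $\prod_{\beta>0}x_\beta$. Hence $\det J\doteq\prod_{\beta>0,\,\beta\ne\alpha}x_\beta$, which is generically nonzero on $\alpha^\perp$.

A Coxeter element has a regular eigenvector $\zeta$ with eigenvalue $e^{2\pi\sqrt{-1}/h}$. Then $I_i(\zeta)=0$ for $i<\ell$, and so $I_\ell(\zeta)\ne0$. Invariants separate orbits, so every nonzero common zero of $I_1,\dots,I_{\ell-1}$ is conjugate to a multiple of $\zeta$ and is regular. The only common zero on $\alpha^\perp$ is therefore $0$. It follows that the restrictions of $I_1,\dots,I_{\ell-1}$ to $\alpha^\perp$ are algebraically independent. Their Jacobian is $\pm\xi_\alpha\det J$, so $\xi_\alpha\ne0$.

The operator $\sum_{\beta\in\Delta}(e_\beta,\cdot)e_\beta$ is Weyl-invariant with trace $2|\Delta|=2\ell h$. It therefore equals $2h\cdot\mathrm{id}$. This gives $\sum_{\beta\in\Delta}\nu_\beta=4h$, and hence $\sum_{\beta\in\Delta_\alpha}\nu_\beta=2h-4$. Finally, $\beta\mapsto-s_\alpha\beta$ preserves $\nu_\beta$ and exchanges the positive and negative roots of $\Delta_\alpha$. ∎

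## 4. Proof of Theorem 1

By Weyl invariance we may assume that $\alpha$ is simple. By (F4) we may assume $\ell\ge2$. Put $d=rs$, $\Psi=\Psi_{\lambda_\mu}$ and $\Psi'=\Psi_{\lambda'_\mu}$. The normalization $\gamma=1$ is not used until its existence has been proved.

### 4.1 A primitive singular vector

The Virasoro weights of $\lambda_\mu$ and $\lambda'_\mu$ are $\theta_{r,s}$ and $\theta_{r,s}+d$. The vector $\chi_{r,s}$ defines an embedding
$$\tau:V(\theta_{r,s}+d)\otimes F^\perp_\mu\hookrightarrow V(\theta_{r,s})\otimes F_\mu^\perp ,$$
whose matrix is independent of $\mu$.

For $\beta\ne\pm\alpha$, the function $x_\beta$ is nonconstant on $\alpha^\perp$. By Lemma 4, $\Psi$ and $\Psi'$ are therefore invertible at every level over $\mathbb C(\alpha^\perp)$. Rescale $\Psi^{-1}(\chi_{r,s}\otimes1)$ to a vector $\chi(\mu)$ whose PBW coordinates are polynomials with no common factor. Then
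$$\Psi\chi(\mu)=B(\mu)\,\chi_{r,s}\otimes1\tag{9}$$
for a nonzero polynomial $B$.

For generic $\mu$, the vector $\chi(\mu)$ satisfies the highest weight equations of weight $\lambda'_\mu$. These equations are polynomial in $\mu$, so they hold for all $\mu$. We obtain homomorphisms $\iota:M(\lambda'_\mu)\to M(\lambda_\mu)$, with polynomial matrices, such that
$$\Psi\circ\iota=B\cdot\tau\circ\Psi'.\tag{10}$$

Put
$$B_0(\mu)=\prod_{\beta\in\Delta^+_\alpha}\Pi_\beta(\lambda_\mu).$$
By Lemma 5, $\deg B_0=(h-2)d$.

### 4.2 The divisibility bound

**Proposition 6.** *$B$ divides $B_0$.*

*Proof.* Let $Y\subset\alpha^\perp$ be an irreducible hypersurface, with local ring $\mathcal O$ and valuation $\operatorname{ord}$. We must show that $\operatorname{ord}B\le\operatorname{ord}B_0$.

*Step 1: an inequality at each level.* There is a point of $Y$ where $\chi(\mu)\ne0$. At that point $\iota$ is injective, by Lemma 3(3). So at every level $n\ge d$, some maximal minor of $\iota$ is a unit of $\mathcal O$, and the columns of $\iota$ extend to an $\mathcal O$-basis. The same is true of $\tau$.

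In these bases, (10) says that $\Psi_n$ is block triangular over $\mathcal O$, with $B\Psi'_{n-d}$ as one diagonal block. Therefore
$$p(n-d)\operatorname{ord}B\le\operatorname{ord}\det\Psi_n-\operatorname{ord}\det\Psi'_{n-d}.$$
This also holds for $n<d$, with empty determinants equal to 1.

Multiply by $q^n$, where $0<q<1$. Sum over $n$ and divide by $\sum_np(n)q^n$. By Lemma 4,
$$q^d\operatorname{ord}B\le\sum_{\substack{\beta>0\\ \beta\ne\alpha}}\ \sum_{j,k\ge1}q^{jk}\Big(\operatorname{ord}f^\beta_{j,k}(\lambda_\mu)-q^d\operatorname{ord}f^\beta_{j,k}(\lambda'_\mu)\Big).\tag{11}$$
Each order on the right is 0 or 1, so the series converge absolutely. We put $q=e^{-\epsilon}$ and compute the limit as $\epsilon\downarrow0$.

Let $S_\beta$ be the set of $(j,k)\in\mathbb Z_{>0}^2$ such that $f^\beta_{j,k}(\lambda_\mu)$ vanishes on $Y$. The difference $(j,k)$ of two elements of $S_\beta$ satisfies $j=kb_\beta^2$. So $S_\beta$ is either finite or an infinite arithmetic progression whose step has two positive coordinates.

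The positive roots other than $\alpha$ consist of the roots orthogonal to $\alpha$ and the pairs $\{\beta,s_\alpha\beta\}$ with $\beta\in\Delta^+_\alpha$.

*Step 2: orthogonal roots.* If $\beta\perp\alpha$, then $f^\beta_{j,k}(\lambda'_\mu)=f^\beta_{j,k}(\lambda_\mu)$. The contribution of $\beta$ to (11) is nonnegative and equals
$$(1-q^d)\sum_{(j,k)\in S_\beta}q^{jk}\le d\epsilon\sum_{i\ge1}e^{-\epsilon i^2}=O(\epsilon^{1/2}).$$

*Step 3: pairs.* Let $\beta\in\Delta_\alpha^+$, and put $m=r(\beta,\alpha^\vee)$ and $m'=s(\alpha,\beta^\vee)$. We have
$$s_\alpha\lambda_\mu=\lambda_\mu-r\alpha^\vee/b+sb\alpha,\qquad s_\alpha\lambda'_\mu=\lambda_\mu+sb\alpha .$$
Also $x_\beta(r\alpha^\vee/b)=m/b_\beta$ and $x_\beta(sb\alpha)=m'b_\beta$. Hence
$$f^{s_\alpha\beta}_{j,k}(\lambda_\mu)=f^\beta_{j+m,k+m'}(\lambda_\mu),\quad f^\beta_{j,k}(\lambda'_\mu)=f^\beta_{j+m,k}(\lambda_\mu),\quad f^{s_\alpha\beta}_{j,k}(\lambda'_\mu)=f^\beta_{j,k+m'}(\lambda_\mu).$$
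So the pair contributes $\sum_{(j,k)\in S_\beta}g_{j,k}(q)$ to (11), where
$$g_{j,k}(q)=q^{jk}+\mathbf 1_{j>m}\mathbf 1_{k>m'}\,q^{(j-m)(k-m')}-\mathbf 1_{j>m}\,q^{(j-m)k+d}-\mathbf 1_{k>m'}\,q^{j(k-m')+d}.$$
At $q=1$ this equals $\mathbf 1_{j\le m}\mathbf 1_{k\le m'}$.

Only finitely many points of $S_\beta$ have $j\le m$ or $k\le m'$. Their total contribution tends to
$$\#\big(S_\beta\cap([1,m]\times[1,m'])\big)=\operatorname{ord}\Pi_\beta(\lambda_\mu).$$
For the other points, put $\bar j=j-m\ge1$ and $\bar k=k-m'\ge1$. Then
$$g_{j,k}(q)=q^{\bar j\bar k}\Big[(1-q^{\bar jm'+d})(1-q^{\bar km+d})+q^{\bar jm'+\bar km}(q^{mm'}-q^{2d})\Big].$$
If there are finitely many such points, their contribution tends to 0. Otherwise, the $i$-th of them satisfies $i\le\bar j,\bar k\le Ci$ for a constant $C$. Their total contribution is then bounded in absolute value by a constant times
$$\sum_{i\ge1}(\epsilon^2i^2+\epsilon)e^{-\epsilon i^2}=O(\epsilon^{1/2}).$$

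Thus the right side of (11) tends to $\operatorname{ord}B_0$, while the left side tends to $\operatorname{ord}B$. ∎

### 4.3 Behaviour at infinity

Put $A(\mu)=\mathrm{Wh}(\chi(\mu))$. This is a polynomial.

**Proposition 7.** *For generic $\mu\in\alpha^\perp$,*
$$\lim_{T\to\infty}T^{(h-2)d}\,\frac{A(T\mu)}{B(T\mu)}=\xi_\alpha(\mu)^d.\tag{12}$$
*Also, for generic $\mu$, the vectors of $M(\lambda_\mu)_d$ killed by all positive modes form a line.*

*Proof.* Let $U^1,\dots,U^{\ell-1}$ be the Heisenberg fields corresponding to $y_1,\dots,y_{\ell-1}$. By (F1) and (F2), $W^i$ is obtained from $I_i$ by substituting $y_0=L$ and $y_a=U^a$, up to monomials containing derivatives. Identify all the spaces $V(\theta_{r,s})\otimes F^\perp_{T\mu}$ by their monomial bases. The dependence on $T$ is then given by the shift
$$U^a(z)\mapsto U^a(z)+Ty_a(\mu)/z .$$

A monomial of weight $d_i$ containing $L$ has at most $d_i-2$ Heisenberg factors. Equality holds only if it has one $L$ and no derivatives. In a monomial without $L$, replacing every factor by its scalar shift contributes only to the zero mode. So for $m\ne0$, on each level,
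$$W^i_m=T^{d_i-1}\sum_{a\ge1}J_{ia}U^a_m+T^{d_i-2}\big(J_{i0}L_m+C^i_m\big)+O(T^{d_i-3}).$$
Here $J=J(\mu)$, and $C^i_m$ is independent of $T$ and acts only on the Fock factor.

Put $\omega_0=2$ and $\omega_a=1$ for $a\ge1$, and define
$$X^a_m=T^{\omega_a}\sum_i(J^{-1})_{ai}\,T^{-d_i}\,W^i_m .$$
As $T\to\infty$,
$$X^a_m\to U^a_m\quad(a\ge1),\qquad X^0_m\to L_m+C_m,\tag{13}$$
where $C_m$ acts only on the Fock factor and lowers its level by $m$.

Consider the ordered monomials $X_{-I}$ of level $d$, with the $X^0$ factors on the left. By (13), $X_{-I}(v\otimes1)$ converges to the corresponding monomial in $L$ and the $U^a$, plus terms of strictly smaller level in the Virasoro factor. These limits form a basis. So for large $T$ we can write
$$\chi_{r,s}\otimes1=\sum_Ic_I(T)\,X_{-I}(v\otimes1),$$
and each $c_I(T)$ converges. Comparing components in $V(\theta_{r,s})_d\otimes1$ shows that the coefficient of $(X^0_{-1})^d$ tends to 1.

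Since $\Psi$ commutes with the $X^a_m$, equation (9) gives
$$\frac{A(T\mu)}{B(T\mu)}=\sum_Ic_I(T)\,\mathrm{Wh}(X_{-I}v_{\lambda_{T\mu}}).$$
By Lemma 3(2),
$$\mathrm{Wh}(X^a_{-m}u)=\delta_{m1}\,T^{\omega_a-h}(J^{-1})_{a\ell}\,\mathrm{Wh}(u).$$
So $\mathrm{Wh}$ takes the value $T^{(2-h)d}\xi_\alpha(\mu)^d$ on the monomial $(X^0_{-1})^d$. On every other monomial it is $O(T^{(2-h)d-1})$. This proves (12).

For the last assertion, consider the joint kernel at level $d$ of the limit operators in (13), for $1\le m\le d$. The $U^a_m$ force a vector of this kernel into $V(\theta_{r,s})_d\otimes1$, where the $C_m$ vanish. By (F4), the kernel is the line through $\chi_{r,s}\otimes1$. By semicontinuity of rank, the joint kernel of the positive modes $W^i_m$ has dimension at most one for large $T$, and hence at a generic point of $\alpha^\perp$. Since $\Psi$ is generically invertible on levels at most $d$, the assertion follows. ∎

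### 4.4 Parts (a) and (c), and the normalization

By (12) and Lemma 5, $A\ne0$ and $\deg B-\deg A=(h-2)d$. By Proposition 6, $\deg B\le\deg B_0=(h-2)d$. Therefore **$A$ is constant and $B$ is a constant multiple of $B_0$.**

Rescale $\chi$ so that $A=1$, and define $P(\mu)$ by $\chi(\mu)=P(\mu)v_{\lambda_\mu}$. Uniqueness follows from Proposition 7. Since $\mathrm{Wh}(\chi)=1$, the vector $\chi(\mu)$ never vanishes, so $\iota$ is always injective by Lemma 3(3). This proves (a).

The top homogeneous part of $B_0$ is $\prod_{\beta\in\Delta_\alpha^+}x_\beta^{d\nu_\beta}$. So (12) shows that $c_\alpha=\xi_\alpha\prod_{\beta\in\Delta^+_\alpha}x_\beta^{\nu_\beta}$ is a nonzero constant, and that
$$B=c_\alpha^{-d}B_0.\tag{14}$$

On $\alpha^\perp$ we have $x_{-s_\alpha\beta}=-x_\beta$. By Lemma 5, the expression (3) therefore equals $c_\alpha^2$. That expression is Weyl-equivariant, so it depends at most on the length of $\alpha$. It remains to compare the two root lengths. Note that $\partial/\partial I_\ell$ depends only on the class of $I_\ell$ modulo $\mathbb C[I_1,\dots,I_{\ell-1}]$. This subalgebra is canonical, being generated by the invariants of degree less than $h$.

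*Types $F_4$ and $G_2$.* The symmetry of the Coxeter graph gives an isometric involution of $\mathfrak h$. It normalizes the Weyl group, permutes the $e_\beta$ and exchanges the two root lengths. It preserves $\partial/\partial I_\ell$ up to sign, so it preserves (3).

*Types $B_\ell$ and $C_\ell$.* The $e_\beta$ are $\pm u_i\pm u_j$ and $\pm\sqrt2u_i$. We may take $I_\ell=a\prod_i z_i^2$, with the other $I_i$ elementary symmetric in the $z_i^2$. Differentiating $\prod_i(X-z_i^2)$ gives
$$\frac{\partial(z_i^2)}{\partial I_\ell}=\frac{(-1)^{\ell-1}}{a\prod_{j\ne i}(z_i^2-z_j^2)}.$$
For $e_\alpha=\sqrt2u_1$, on $z_1=0$, we find
$$\xi_\alpha=\frac{\pm1}{2a\prod_{j>1}z_j^2},\qquad \prod_{\beta\in\Delta_\alpha}x_\beta^{\nu_\beta}=\prod_{j>1}z_j^4 .$$
For $e_\alpha=u_1-u_2$, on $z_1=z_2=z$, we find
$$\xi_\alpha=\frac{\pm1}{4az^2\prod_{j>2}(z^2-z_j^2)},\qquad \prod_{\beta\in\Delta_\alpha}x_\beta^{\nu_\beta}=4z^4\prod_{j>2}(z^2-z_j^2)^2 .$$
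In both cases (3) equals $1/(4a^2)$.

This proves the claim made in §2.3. From now on $\gamma=1$, so $c_\alpha=\pm1$. Equations (9) and (14) prove (c).

### 4.5 Part (b)

By polynomiality in $(\theta,\mu)$ and (9),
$$\Psi_{\pm\lambda}\big(P(\pm\mu)v_{\pm\lambda}\big)=B(\pm\mu)\,P^{\rm Vir}_{r,s}v\otimes1+(\theta-\theta_{r,s})\,u_\pm(\theta,\mu),$$
with $u_\pm$ polynomial. Pair these two vectors. At $\theta=\theta_{r,s}$, the vector $P^{\rm Vir}_{r,s}v$ lies in the radical of the Shapovalov form. So the cross terms are $O((\theta-\theta_{r,s})^2)$, and (1) gives
$$N=B(\mu)B(-\mu)\,R_{r,s}(b_\alpha^2)\,(\theta-\theta_{r,s})+O\big((\theta-\theta_{r,s})^2\big).$$
Since $\lambda_{-\mu}=-s_\alpha\lambda_\mu$, we have $\Pi_\beta(\lambda_{-\mu})=\Pi_{-s_\alpha\beta}(\lambda_\mu)$. Hence
$$B(\mu)B(-\mu)=\prod_{\beta\in\Delta_\alpha}\Pi_\beta(\lambda_\mu),$$
which proves (4).

For (5), note that $\partial\theta/\partial x_\alpha=x_\alpha/2$. So it suffices to show that $\Pi_\alpha/f^\alpha_{r,s}=x_\alpha R_{r,s}/2$ on $H$. On $H$, the factors of $\Pi_\alpha/f^\alpha_{r,s}$ are
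$$f^\alpha_{r+j,s+k}=-(j/b_\alpha-kb_\alpha),\qquad 1-r\le j\le r,\quad 1-s\le k\le s,\quad (j,k)\neq(0,0).$$
The factor with $(j,k)=(r,s)$ is $-x_\alpha$. The other factors are even in number, so their product is $\prod(j/b_\alpha-kb_\alpha)$.

Substitute $k\mapsto-k$ in the factors with $|k|<s$. Substitute $j\mapsto-j$ in the $2r-1$ factors with $k=s$. The product becomes $(-1)^{2r-1}R_{r,s}/2$, as required. ∎

## 5. Proof of Theorem 2

Since $b^2\notin\mathbb Q$, the hyperplanes $f^\beta_{j,k}=0$, for $\beta\in\Delta$ and $j,k\ge1$, are pairwise distinct. By Lemma 4, $Z_n$ is regular away from those with $jk\le n$. Fix one of them, $H$, and put $f=f^\alpha_{r,s}$ and $d=rs$. Then $\det K_n$ vanishes along $H$ to order exactly $p(n-d)$.

**The residue.** Work near a generic point of $H$. Take the $p(n-d)$ vectors $W_{-I}P(\pm\mu)v_{\pm\lambda}$, with $W_{-I}$ of level $n-d$. Complete them by PBW vectors to bases of $M(\pm\lambda)_n$. On $H$, the vectors of the first group lie in the radical. So the Gram matrix has the form
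$$G=\begin{pmatrix}fG_{11}&fG_{12}\\ fG_{21}&G_{22}\end{pmatrix},\qquad \det G=f^{p(n-d)}\big(\det G_{11}\det G_{22}+O(f)\big),$$
with regular blocks. Hence $G_{11}$ and $G_{22}$ are invertible at our point, and
$$(fG^{-1})\big|_H=\begin{pmatrix}G_{11}^{-1}&0\\0&0\end{pmatrix}.\tag{15}$$

We identify $G_{11}|_H$ by Jantzen's standard argument. It is the derivative of the pairing with respect to $x_\alpha$ at fixed $\mu$, restricted to the two singular submodules. Differentiate the invariance identity for the pairing. The terms containing derivatives of the mode operators vanish, because they are paired with vectors in the radical. So the derivative is itself an invariant pairing of the two submodules.

By Theorem 1(a), these submodules are $M(\lambda'_{-\mu})=M(-\lambda'_\mu)$ and $M(\lambda'_\mu)$. By (5), the derivative takes the value $\mathcal R_{\alpha,r,s}$ on their highest weight vectors. Uniqueness of the invariant pairing gives
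$$G_{11}|_H=\mathcal R_{\alpha,r,s}(\lambda_\mu)\,K_{n-d}(\lambda'_\mu).$$
By Lemma 3(2), $\mathrm{Wh}(W_{-I}P(\pm\mu)v_{\pm\lambda})$ equals 1 if $W_{-I}=(W^\ell_{-1})^{n-d}$, and 0 otherwise. Applying $\mathrm{Wh}$ in both arguments of (15) proves (6).

**The recursion.** By (8) and $K_n=\Phi_{-\lambda,n}^{\mathsf T}S_n\Phi_{\lambda,n}$,
$$Z_n(\lambda-z\eta)=O(z^{-2n(h-1)})\qquad(z\to\infty).$$
For $n\ge1$, this rational function of $z$ is therefore the sum of its principal parts. For generic $\lambda$, the line $\lambda-z\eta$ meets the polar hyperplanes at the distinct generic points $\lambda^{\alpha,r,s}$. Inserting (6) and setting $z=0$ gives (7). ∎
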